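\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ep}{\varepsilon}
\newcommand{\bigo}[1]{\mathcal{O}(#1)}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\vol}{{\rm vol}}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}

\title{A barrier construction for generalized connected sums\\ of scalar flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction and statement of the result}

In this paper we give a short proof of Mazzieri's theorem \cite{Mazz2} on
the generalized connected sum $M=M_1\,\sharp_K\,M_2$ of two scalar flat
manifolds along a submanifold of codimension at least $3$. As in
\cite{Mazz2}, there are two constructions. The first applies to any two
summands and gives metrics of small constant scalar curvature. The second
gives scalar flat metrics when neither summand is Ricci flat.

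Sums at points were treated by Joyce \cite{Joy}, and sums along
submanifolds with nonzero scalar curvature by Mazzieri \cite{Mazz1}. The
scalar flat case is harder because the neck creates a small eigenvalue of
the Laplacian. The proof in \cite{Mazz2}, adapted to manifolds with
boundary by Kazaras \cite{Kaz}, inverts the Laplacian in weighted spaces
modulo an approximate eigenfunction, runs a contraction argument, and then
rescales the summands to remove the remaining obstruction.

Sections 2--4 contain the first construction, which needs none of these
steps. We modify the metrics only at distance $\bigo{\ep}$ from $K$, so
that the neck is described by one linear ordinary differential equation,
independent of $\ep$. This equation determines the rescaling of the
summands in advance, and shows that the final scalar curvature should be
negative. It is then enough to write down a subsolution and a
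supersolution of the Yamabe equation at distance $\bigo{\ep}$ from each
other. They give existence and the estimate together.

Let us fix the assumptions. The manifolds $(M_1,g_1)$ and $(M_2,g_2)$ are
closed, connected and scalar flat, of dimension $m$ and volumes $V_1,V_2$.
A closed $k$-dimensional manifold $(K,g_K)$ is isometrically embedded in
both, with codimension $n=m-k\ge3$, and its two normal bundles are
identified. We fix any sufficiently small $\delta>0$. The approximate
solution $g_\ep$ is the metric (\ref{gep}) on $M$. It has a neck of size
$\ep$, is conformal to $g_i$ outside the $\ep$-tubular neighborhood of $K$
in $M_i$, and equals $Rg_1$, respectively $Qg_2$, outside the
$\delta$-tubular neighborhood.

The main result is the following.

\begin{teor}\label{main}
There are positive constants $R,Q,\sigma,C,\ep_0$ such that, for every
$\ep\in(0,\ep_0)$, the manifold $M$ carries a metric
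$\tilde g_\ep=u_\ep^{4/(m-2)}g_\ep$ with
\[
S_{\tilde g_\ep}=-\sigma\ep^{n-2}
\qquad\mbox{and}\qquad
\|u_\ep-1\|_{L^\infty(M)}\le C\ep .
\]
If $V_1=V_2$, one can take $R=Q=1$.
\end{teor}

This contains Theorem 1.1 of \cite{Mazz2}, where the scalar curvature is
$\bigo{\ep^{n-2}}$ and the bound for $n=3$ is $\bigo{\ep^{1-\gamma}}$,
$\gamma\in(0,1)$. Inside the $\delta$-tubular neighborhoods, where that
statement does not prescribe the metric, our $g_\ep$ differs from the one
used there.

In Section 5 we use the same barriers to locate a zero of the first
eigenvalue of the conformal Laplacian. This gives Theorem 1.2 of
\cite{Mazz2}, again with an estimate.

\begin{teor}\label{flat}
Suppose that neither $g_1$ nor $g_2$ is Ricci flat. Then for all small
$\ep$ the manifold $M$ carries a scalar flat metric
$u_\ep^{4/(m-2)}g'_\ep$ with $\|u_\ep-1\|_{L^\infty(M)}\le C\ep$. Here
$g'_\ep$ is the metric {\rm(\ref{gprime})}, which equals
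$g_i+\bigo{\ep^{n-2}}$ outside the $\delta$-tubular neighborhoods of $K$.
\end{teor}

Several ingredients are borrowed. Green's functions with poles along $K$
appear in \cite{SY,Mazz2}, the need to balance the two summands in
\cite{Joy,Mazz2}, and barriers on the neck, for linear estimates, in
\cite{Mazz1}. The parametrix in Lemma \ref{green} is modeled on
Hadamard's. Monotone iteration and the continuity argument for the first
eigenvalue are classical \cite{KW}, as is the use of nonsmooth barriers
\cite{Cal}. The deformation along the Ricci tensor goes back to
Bourguignon (see \cite[Chapter 4]{Bes}), and a deformation of the summands
away from $K$ is also the device of \cite{Mazz2}. Our proofs use only
standard elliptic theory \cite{Aub,GT} and no gluing or surgery theorem.

\section{Geometric construction}

We write $\Delta={\rm div}\,\nabla$ and
\[
L_g=-\Delta_g+cS_g,\qquad c=\frac{m-2}{4(m-1)},\qquad p=\frac{m+2}{m-2},
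\]
so that $u^{4/(m-2)}g$ has scalar curvature $c^{-1}u^{-p}L_gu$. Constants
never depend on $\ep$, which is taken small after they have been chosen.

We begin with the model neck. Set $t_0=1/(2n)$ and fix a smooth even
function $f$ on $\mathbb R$ such that
\[
f(t_0)=1/2,\qquad f'=1\ \mbox{ on }[t_0,\infty),\qquad
f'\ \mbox{ is concave on }[0,\infty).
\]
For instance, let $f'$ be the convolution of
$\max\{-1,\min\{1,2t/t_0\}\}$ with an even mollifier supported in
$[-t_0/2,t_0/2]$. Then $|f'|\le1$ and $f\ge(n-1)t_0$. The metric
\[
g_0=dy^2+dt^2+f(t)^2d\theta^2\qquad\mbox{on }\
\mathbb R^k\times\mathbb R\times S^{n-1}
\]
has scalar curvature
\[
S_0=(n-1)f^{-2}\left((n-2)(1-f'^2)-2ff''\right).
\]
It vanishes on the two ends $I_1=(-\infty,-t_0]$ and $I_2=[t_0,\infty)$.
On $[0,t_0]$ concavity gives $1-f'^2\le2(1-f')\le2t_0f''$. Hence
$S_0\le0$ everywhere and $S_0(0)<0$.

On functions of $t$ the conformal Laplacian of $g_0$ is
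\[
L_0v=-f^{1-n}(f^{n-1}v')'+cS_0v .
\]
Every solution of $L_0\phi=0$ therefore has the form
\[
\phi=a_i+b_if^{2-n}\quad\mbox{on }I_i,\qquad i=1,2,
\]
and we always denote its coefficients in this way. Put
$\beta=2(n-1)c$. Since $n\ge3$, we have $0<\beta<(n-1)/2\le n-2$. This
exponent makes the terms containing $f''$ cancel in $L_0f^{-\beta}$, and
we find
\begin{equation}\label{beta}
L_0f^{-\beta}=\beta f^{-\beta-2}
\left((n-2-\beta)f'^2+\frac{n-2}{2}\,(1-f'^2)\right)>0 .
\end{equation}

\begin{lemma}\label{ode}
There is a positive solution of $L_0\phi=0$ with $a_i,b_i>0$ and
\begin{equation}\label{balance}
\frac{b_1}{V_1a_1^p}=\frac{b_2}{V_2a_2^p}.
\end{equation}
If $V_1=V_2$, one can take $a_1=a_2=1$.
\end{lemma}

\begin{proof}
Let $\phi_1$ be the solution equal to $f^{2-n}$ on $I_2$, and write
$\phi_1=\alpha+\alpha'f^{2-n}$ on $I_1$. The function $q=f^\beta\phi_1$
satisfies $q>0$ and $q'<0$ on $I_2$. By (\ref{beta}), $q''>0$ at every
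critical point where $q>0$. Thus $q'$ cannot have a largest zero, and so
$q'<0$ on $\mathbb R$. It follows that $\phi_1>0$ and that
$\phi_1\ge q(t_0)f^{-\beta}$ on $I_1$. As $\beta<n-2$, this forces
$\alpha>0$.

Set $\phi_2(t)=\phi_1(-t)$ and $\phi=(1-s)\phi_1+s\phi_2$, so that
$a_1=(1-s)\alpha$ and $a_2=s\alpha$. The quantity
$V_2a_2^pb_1-V_1a_1^pb_2$ equals $-V_1\alpha^p$ at $s=0$ and
$V_2\alpha^p$ at $s=1$. Hence (\ref{balance}) holds for some
$s\in(0,1)$. Integrating the equation gives
\begin{equation}\label{mass}
(n-2)(b_1+b_2)=-c\int_{\mathbb R}S_0\,\phi\,f^{n-1}\,dt>0,
\end{equation}
and $b_1,b_2$ have the same sign by (\ref{balance}), so both are positive.
If $V_1=V_2$, take the even solution $\phi_0=(\phi_1+\phi_2)/\alpha$.
\end{proof}

We now insert the neck. The identification of the normal bundles may be
taken linear and isometric: differentiate it along the zero section and
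use the polar decomposition. Let $\Sigma$ be the common unit normal bundle,
and let $\delta$ be smaller than both normal injectivity radii. Let $r$ be
a smooth function on $M_i\setminus K$ which equals the distance to $K$ in
the $\delta$-tubular neighborhood and is at least $\delta$ elsewhere. By
the Gauss lemma, $g_i=dr^2+\gamma_i(r)$ on
$\{0<r<\delta\}=(0,\delta)\times\Sigma$, where the $\gamma_i(r)$ are
metrics on $\Sigma$.

The manifold $M$ is obtained by joining the two pieces
\[
\Omega_i=\{r\ge\ep/2\}\subset M_i
\]
with the collar $[-t_0,t_0]\times\Sigma$. The coordinate $t$ is continued
into $\Omega_i$ by $r=\ep f(t)$, $t\in I_i$. Fix a smooth function
$\chi:\mathbb R\to[0,1]$ equal to $1$ on $I_1$ and to $0$ on $I_2$. On the
neck $N=\{f(t)\le2\}$ set
\[
\bar g_\ep=\ep^2dt^2+\chi(t)\,\gamma_1(\ep f(t))
+(1-\chi(t))\,\gamma_2(\ep f(t)).
\]
This agrees with $g_i$ on $N\cap\Omega_i$, and we extend it by $g_i$ to
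$\Omega_i$. We write $L_\ep=L_{\bar g_\ep}$.

\begin{lemma}\label{neck}
For every smooth function $v=v(t)$ we have, on $N$,
\[
|\ep^2L_\ep v-L_0v|\le C\ep\,\|v\|_{C^2(\{f\le2\})}.
\]
\end{lemma}

\begin{proof}
Normal coordinates $z$ at a point of $K$ and a local orthonormal normal
frame give Fermi coordinates $(z,x)$ in both manifolds. The coefficients
of $g_i$ are smooth and Euclidean at the origin. Substituting
$(z,x)=(\ep y,\ep\rho\theta)$, we get
\[
\ep^{-2}\gamma_i(\ep\rho)=dy^2+\rho^2d\theta^2+\bigo{\ep}
\]
in $C^2$ for $|y|\le1$ and $\min f\le\rho\le2$, uniformly in the point of
$K$. Hence $\ep^{-2}\bar g_\ep=g_0+\bigo{\ep}$ in $C^2$, and
$\ep^2L_\ep$ is the conformal Laplacian of this metric.
\end{proof}

Finally, fix a cut-off $\eta(r)\in[0,1]$ equal to $1$ for $r\le\delta/2$
and to $0$ for $r\ge\delta$. To each solution of $L_0\phi=0$ we associate
the smooth function on $M$
\[
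\Phi=\phi(t)\ \mbox{ on }N,\qquad
\Phi=a_i+b_i\,\eta(r)\,(\ep/r)^{n-2}\ \mbox{ on }\Omega_i .
\]
It depends linearly on $\phi$ and is bounded uniformly in $\ep$. If
$\phi>0$ and $a_i,b_i>0$, it is also bounded below by a positive constant.
The approximate solution in Theorem \ref{main} is
\begin{equation}\label{gep}
g_\ep=\Phi^{\frac4{m-2}}\,\bar g_\ep,
\end{equation}
with $\phi$ as in Lemma \ref{ode}. Thus $R=a_1^{4/(m-2)}$ and
$Q=a_2^{4/(m-2)}$.

\section{Barriers for the conformal Laplacian}

On each summand we need a Green's function with pole along $K$. The
constant
\[
\kappa=(n-2)\,\vol(S^{n-1})\,\vol(K,g_K)
\]
is the same for both summands.

\begin{lemma}\label{green}
There are smooth functions $G_i,H_i$ on $M_i\setminus K$ such that
\[
\Delta_{g_i}G_i=\kappa/V_i,\qquad
G_i=r^{2-n}+\bigo{r^{3-n}},\qquad H_i=\bigo{r^{3-n}},
\]
and such that, for every constant $C_1$,
\begin{equation}\label{H}
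-\Delta_{g_i}H_i-C_1r^{2-n}\ \mbox{ is bounded below on }M_i\setminus K .
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $i$. Near $K$ write the volume element as
$J\,dx\,d\vol_{g_K}$. The function $J$ is smooth and positive, $J=1$ on
$K$, and $\Delta r=(n-1)/r+\partial_r\log J$. Take
$H=r^{7/2-n}/(n-7/2)$. Near $K$ we have
$-\Delta H=\frac32r^{3/2-n}(1+\bigo{r})$, which gives (\ref{H}).

Let $P$ be smooth on $M_i\setminus K$ and equal to $r^{2-n}J^{-1/2}$ near
$K$. The terms of order $r^{1-n}$ in $\Delta P$ cancel, leaving
$\Delta P=r^{2-n}\Delta(J^{-1/2})$ near $K$. The divergence theorem on
$\{r\ge\rho\}$, with $\rho\to0$, gives $\int\Delta P=\kappa$. So
$F=\Delta P-\kappa/V$ has mean zero and is $\bigo{r^{2-n}}$. By (\ref{H}),
$|F|\le C-\Delta H$.

Recall from \cite[Theorem 4.13]{Aub} that $M_i$ has a symmetric Green's
function $\Gamma$, which we may take nonnegative, such that
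$\int\Gamma(x,y)\,dy$ is constant and
\[
v(x)=\frac1V\int v-\int\Gamma(x,y)\,\Delta v(y)\,dy
\]
for smooth $v$. This formula also holds for $v=H$ and $x\notin K$, because
the boundary terms on $\{r=\rho\}$ are $\bigo{\rho^{3/2}}$. Set
$G(x)=P(x)+\int\Gamma(x,y)F(y)\,dy$. Away from $K$ this function is smooth
and satisfies $\Delta G=\Delta P-F=\kappa/V$. Moreover
\[
|G-P|(x)\le\int\Gamma(x,y)\,(C-\Delta H(y))\,dy
=H(x)+{\rm const}=\bigo{r^{3-n}} .
\]
Since $P=r^{2-n}+\bigo{r^{3-n}}$, the proof is complete.
\end{proof}

We can now build the barriers. Let $L_0\phi=0$, let $E_i$ be smooth
functions on $M_i\setminus K$, and let $A>0$. For either choice of sign,
set
\begin{equation}\label{pieces}
\begin{array}{rcll}
v&=&\phi\pm A\ep f^{-\beta}&\quad\mbox{on }N,\\[1mm]
w_i&=&a_i+\ep^{n-2}\left((b_i\pm A\ep)\,G_i+E_i\right)&\quad\mbox{on }\Omega_i .
\end{array}
\end{equation}
Define $U^\pm$ on $M$ as follows. Where only one of $v,w_1,w_2$ is
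defined, $U^\pm$ is that function. On $N\cap\Omega_i$ we put
$U^+=\min\{v,w_i\}$ for the upper sign and $U^-=\max\{v,w_i\}$ for the
lower sign. We say that $W$ \emph{touches $U$ from above at $x$} if $W$ is
smooth near $x$, $W\ge U$ near $x$, and $W(x)=U(x)$. Touching from below
is defined in the same way.

\begin{prop}\label{barrier}
Given $C_0$, there are $A,C>0$ such that the following holds for small
$\ep$, whenever $|a_i|,|b_i|\le C_0$ and $|E_i|\le C_0r^{3-n}$.
\begin{itemize}
\item[\rm(a)] Each of $v,w_1,w_2$, and hence $U^\pm$, differs from $\Phi$
by at most $C\ep$.
\item[\rm(b)] $\pm L_\ep v\ge1/\ep$ on $N$.
\item[\rm(c)] $U^\pm$ is Lipschitz. At every point of $M$, one of
$v,w_1,w_2$ touches it, from above for $U^+$ and from below for $U^-$.
\end{itemize}
\end{prop}

\begin{proof}
As long as $A\ep\le1$, the error terms below depend on $C_0$ but not on
$A$. On $\Omega_i$ we have $\ep^{n-2}r^{3-n}=\bigo{\ep}$, so Lemma
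\ref{green} gives
\[
w_i=\Phi\pm A\ep\,(\ep/r)^{n-2}+\bigo{\ep}.
\]
This proves (a) once $A$ is fixed. Together with Lemma \ref{neck} it also
gives
\[
\begin{array}{rcll}
\pm\,\ep L_\ep v&=&A\,L_0f^{-\beta}+\bigo{1}&\quad\mbox{on }N,\\[1mm]
\pm(v-w_i)/\ep&=&A\,(f^{-\beta}-f^{2-n})+\bigo{1}&\quad\mbox{on }N\cap\Omega_i .
\end{array}
\]
Take $A$ large. The first line and (\ref{beta}) give (b). Since
$\beta<n-2$, the second line is negative at $f=1/2$ and positive at $f=2$.
Therefore $U^\pm=v$ near $\partial\Omega_i$, and $U^\pm=w_i$ near
$\partial N\cap\Omega_i$. Near every other point $U^\pm$ is one of the
three smooth functions, or the minimum (for $U^+$) or maximum (for $U^-$)
of two of them. This proves (c).
\end{proof}

\section{Sub- and supersolution argument}

Let $\phi$ be given by Lemma \ref{ode}, and put
$\lambda=\kappa b_i/(V_ia_i^p)>0$. By (\ref{balance}) this number does not
depend on $i$. We shall solve
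\[
Y(u):=L_\ep u+\lambda\ep^{n-2}u^p=0 .
\]
Call a positive Lipschitz function a \emph{supersolution} if at every
point $x$ it is touched from above by some $W$ with $Y(W)(x)\ge0$.
\emph{Subsolutions} are defined by touching from below, with
$Y(W)(x)\le0$. The next lemma is the usual monotone iteration. It is
applied with $\ep$ fixed, and no uniformity is needed.

\begin{lemma}\label{iteration}
If $u^-\le u^+$ are a subsolution and a supersolution, then $Y(u)=0$ has a
smooth solution with $u^-\le u\le u^+$.
\end{lemma}

\begin{proof}
Let $\Delta=\Delta_{\bar g_\ep}$. Choose $\Lambda>0$ so large that
\[
F(x,u)=(\Lambda-cS_{\bar g_\ep}(x))\,u-\lambda\ep^{n-2}u^p
\]
is increasing in $u\in[0,\max u^+]$. For Lipschitz $u$ between $u^-$ and
$u^+$, define $Tu=(\Lambda-\Delta)^{-1}F(\cdot,u)\in C^2(M)$. Let $x$ be a
maximum point of $Tu-u^+$, and let $W$ touch $u^+$ from above at $x$ with
$Y(W)(x)\ge0$. Then $Tu-W$ has a local maximum at $x$, so at this point
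\[
\Lambda(Tu-u^+)\le(\Lambda-\Delta)(Tu-W)\le F(x,u)-F(x,u^+)\le0 .
\]
Thus $Tu\le u^+$, and likewise $Tu\ge u^-$. By the maximum principle $T$
preserves order, so the sequence $T^ju^-$ is nondecreasing. It is bounded
in $W^{2,q}$ for all $q<\infty$. Its limit is a positive solution, which
is smooth by elliptic regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{barrier} with $E_i=\pm\ep H_i$. By (a), the
functions $v,w_1,w_2$ lie between two positive constants. We claim that
each of them, denoted by $W$, satisfies
\begin{equation}\label{defect}
\pm Y(W)\ge-C\ep^{n-1}.
\end{equation}
For $W=v$ this follows from (b). On $\Omega_i$ we have
$L_\ep=-\Delta_{g_i}$, and the choice of $\lambda$ gives
\[
\pm Y(w_i)=\pm\lambda\ep^{n-2}(w_i^p-a_i^p)
-\ep^{n-1}\left(A\kappa/V_i+\Delta_{g_i}H_i\right).
\]
Since $|w_i-a_i|\le C\ep^{n-2}r^{2-n}\le C\ep r^{2-n}$, the first term on
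the right is at least $-C_1\ep^{n-1}r^{2-n}$. So (\ref{defect}) follows
from (\ref{H}).

The remaining error is absorbed by scaling. For $\ell=1\pm D\ep$ and small
$\ep$ we have $\pm(\ell^{p-1}-1)\ge(p-1)D\ep/2$, and
\[
\ell^{-1}Y(\ell W)=Y(W)+\lambda\ep^{n-2}(\ell^{p-1}-1)W^p .
\]
Hence $\pm Y(\ell W)\ge0$ if $D$ is a large constant. By (c),
$u^\pm=(1\pm D\ep)U^\pm$ are a supersolution and a subsolution. Increasing
$D$ if necessary, we get from (a) that
\[
(1-C\ep)\Phi\le u^-\le\Phi\le u^+\le(1+C\ep)\Phi .
\]
Let $u$ be given by Lemma \ref{iteration} and set $u_\ep=u/\Phi$. Then
$|u_\ep-1|\le C\ep$, and the metric
$u_\ep^{4/(m-2)}g_\ep=u^{4/(m-2)}\bar g_\ep$ has scalar curvature
$-\sigma\ep^{n-2}$, with $\sigma=\lambda/c$.
\end{proof}

\section{The non Ricci-flat case}

We now prove Theorem \ref{flat}. In this section $\Phi$ is the function
associated with $\phi_0=(\phi_1+\phi_2)/\alpha$. The coefficients of
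$\phi_0$ are $a_i=1$ and $b_i=b:=(1+\alpha')/\alpha$, and $b>0$ by
(\ref{mass}).

Choose a smooth function $\omega_i\ge0$, supported in a small ball of
$M_i\setminus K$, such that $h_i=-\omega_i\Ric_{g_i}$ is not identically
zero. The first variation of the scalar curvature in the direction $h_i$
is \cite[Theorem 1.174]{Bes}
\[
\dot S_i=-\Delta\,{\rm tr}\,h_i+{\rm div}\,{\rm div}\,h_i
-\langle\Ric_{g_i},h_i\rangle ,
\]
so $\int\dot S_i=\int\omega_i|\Ric_{g_i}|^2>0$. Normalize $\omega_i$ so
that $c\int\dot S_i=b\kappa$. Then there is a smooth function $Z_i$ on
$M_i$ with
\[
\Delta_{g_i}Z_i=c\dot S_i-b\kappa/V_i .
\]
Fix also open balls $B\Subset B'\Subset M_1\setminus(K\cup{\rm supp}\,h_1)$
and a smooth function $\zeta$ on $M_1$ with
$-\Delta_{g_1}\zeta=2\kappa/V_1$ outside $B$. These are needed only for
the estimate of $u_\ep$.

For $s\in[0,2]$, let $L_{\ep,s}$ be the conformal Laplacian of
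$\bar g_\ep+s\ep^{n-2}(h_1+h_2)$. It equals $L_\ep$ on $N$. For
$|\tau|\le1$ we apply Proposition \ref{barrier}, with one constant $C_0$
for all $s$ and $\tau$, to
\[
\phi=\phi_0+\tau\phi_2,\qquad E_1=sa_1Z_1+\tau\zeta,\qquad E_2=sa_2Z_2 .
\]
Here $(a_1,b_1)=(1,b+\tau)$ and $(a_2,b_2)=(1+\tau\alpha,b+\tau\alpha')$,
so that $ba_i-b_i=(-1)^i\tau$. By (a), $U^\pm=\Phi+\bigo{\ep+|\tau|}$. On
the support of $h_i$ we have $w_i=a_i+\bigo{\ep^{n-2}}$ in $C^2$. Since
$2n-4\ge n-1$, it follows that
\[
L_{\ep,s}w_i=-\Delta_{g_i}w_i+sa_ic\dot S_i\,\ep^{n-2}+\bigo{\ep^{n-1}}
\quad\mbox{on }\Omega_i .
\]
Inserting (\ref{pieces}), we obtain
\begin{equation}\label{sign}
L_{\ep,s}w_i=\frac{\kappa}{V_i}\,\ep^{n-2}
\left((s-1)\,ba_i+\tau+\bigo{\ep}\right)
\end{equation}
on $\Omega_i\setminus B$, and on all of $\Omega_i$ if $\tau=0$. The error
term is uniform in $s$ and $\tau$. From now on $\tau=\bigo{\ep}$, so
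$U^\pm>0$.

Let $\mu(s)$ be the first eigenvalue of $L_{\ep,s}$, which is continuous
in $s$, and let $\varphi>0$ be a first eigenfunction. Let $x$ be a maximum
point of $\varphi/U^+$ for the upper sign, and a minimum point of
$\varphi/U^-$ for the lower sign. Put $\ell=\varphi(x)/U^\pm(x)$, and let
$W$ touch $U^\pm$ at $x$ as in (c). Then $\ell W$ touches $\varphi$ at $x$
from the same side, so
\begin{equation}\label{touch}
\pm\,\mu(s)\,\varphi(x)\ge\pm\,\ell\,L_{\ep,s}W(x).
\end{equation}

First take $\tau=0$ and $s=1\pm D\ep$, with $D$ large. By (b) and
(\ref{sign}), the right side of (\ref{touch}) is positive. Thus
$\mu(1-D\ep)<0<\mu(1+D\ep)$, and $\mu(s_\ep)=0$ for some $s_\ep$ with
$|s_\ep-1|\le D\ep$. Let $\varphi$ be the corresponding eigenfunction,
normalized by $\sup_B\varphi=1$, and set
\begin{equation}\label{gprime}
g'_\ep=\Phi^{\frac4{m-2}}\left(\bar g_\ep+s_\ep\,\ep^{n-2}(h_1+h_2)\right),
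\qquad u_\ep=\varphi/\Phi .
\end{equation}
The metric $u_\ep^{4/(m-2)}g'_\ep$ is scalar flat.

It remains to estimate $u_\ep$. Take $s=s_\ep$ and $\tau=\pm D'\ep$, with
$D'$ large. The left side of (\ref{touch}) now vanishes, while by (b) and
(\ref{sign}) the right side is positive unless $x\in B$. So the maximum of
$\varphi/U^+$ and the minimum of $\varphi/U^-$ are both attained in $B$.
Since $U^\pm=\Phi+\bigo{\ep}$ on $M$ and $\Phi=1+\bigo{\ep}$ on $B'$, we
get
\[
(1-C\ep)\inf_B\varphi\le u_\ep\le1+C\ep\qquad\mbox{on }M .
\]
In particular, for a suitable constant $C'$ the function
$1+C'\ep-\varphi$ is nonnegative on $B'$. It is $g_1$-harmonic there, and
its infimum over $B$ is $C'\ep$. Harnack's inequality, applied on the
fixed balls $B\Subset B'$, gives $\inf_B\varphi\ge1-C''\ep$. Hence
$\|u_\ep-1\|_{L^\infty(M)}=\bigo{\ep}$, and Theorem \ref{flat} is proved.
\hfill$\square$

\end{document}
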